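\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Maximal systoles of hyperbolic surfaces with many cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the largest systole of a hyperbolic surface of genus $g$ with $n$ cusps when $n$ is large compared to $g$. For $g\ge2$, it exceeds $4\arccosh3$ by a positive quantity which is exponentially small in $\sqrt{n/g}$. For $g=0$, it stays below $4\arccosh3$ by a fixed amount, so that Schmutz's bound is not asymptotically sharp. As a consequence, the maximizers with many cusps are non-arithmetic in every genus other than one. For spheres, this confirms a prediction of Lakeland and Young.
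\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
By a \emph{surface} of signature $(g,n)$ we mean a complete oriented hyperbolic surface of finite area, of genus $g$ and with $n\ge1$ cusps. The signature $(0,3)$ is always excluded. The \emph{systole} $\sys S$ is the length of a shortest closed geodesic of $S$, and $\sys(g,n)$ is its maximum over all surfaces of signature $(g,n)$. The problem of finding this maximum goes back to P.~Schmutz~\cite{Schmutz}, who proved, for $n\ge2$, that
\begin{equation}\label{eq.Schmutz}
\sys(g,n)\le4\arccosh\frac{\bar d}2,\qquad\text{where}\quad
\bar d=6+\frac{12(g-1)}n,
\end{equation}
and that the principal congruence subgroups of the modular group give equality. Another proof is due to C.~Adams~\cite{Adams}. When $n$ grows more slowly than $\sqrt g$, a better bound was found by F.~Fanoni and H.~Parlier~\cite{FP}; see also~\cite{BMP} for the dependence on the signature. For surfaces with many cusps, \eqref{eq.Schmutz} appears to have remained the best estimate known. As $n$ grows, its right hand side tends to
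\[
\sigma=4\arccosh3=7.0509\ldots
\]

Punctured spheres were studied by G.~Lakeland and C.~Young~\cite{LY}. They showed that $\sys(0,n)$ is not attained by an arithmetic surface for $n=7$, $10$, $11$, and they predicted that the same holds for all large $n$. In this paper we prove their prediction and describe the behavior of $\sys(g,n)$, for $n$ large, in each genus.

\subsection{Principal results}
All constants denoted by $c$, $C$, possibly with subscripts, are positive and independent of the signature.

\begin{theorem}\label{th.genus}
There are constants $c$, $C$ such that, for all $g\ge2$ and $n\ge Cg$,
\[
\sigma+e^{-C\sqrt{n/g}}\le\sys(g,n)\le\sigma+e^{-c\sqrt{n/g}}.
\]
\end{theorem}

For comparison, \eqref{eq.Schmutz} gives $\sigma+O(g/n)$. The upper bound is proved in~\ref{s.upper.genus} and the lower bound in~\ref{s.lower.genus}. The case $g=1$ is easy: $\sys(1,n)=\sigma$ for all large $n$, and this value is attained by an arithmetic surface, see Remark~\ref{rem.torus}.

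\begin{theorem}\label{th.sphere}
One has $\sys(0,n)<\sigma-10^{-7}$ for all $n\ge4$. On the other hand,
\[
\liminf_{n\to\infty}\sys(0,n)\ge4\arccosh\frac5{\sqrt3}=6.887\ldots
\]
\end{theorem}

\begin{theorem}\label{th.arith}
Each arithmetic surface $S$ of genus zero has
\[
\sys S\le2\arccosh15=6.800\ldots
\]
\end{theorem}

Theorem~\ref{th.sphere} is proved in~\ref{s.upper.sphere} and~\ref{s.lower.sphere}, and Theorem~\ref{th.arith} in~\ref{s.arith}. The next statement, deduced in~\ref{s.cor}, contains the prediction of~\cite{LY} as the case $g=0$.

\begin{corollary}\label{cor.arith}
There is a constant $C$ such that, for $g\ne1$ and $n\ge C(g+1)$, no surface realizing $\sys(g,n)$ is arithmetic.
\end{corollary}

Two questions are left open. We do not find the best constant in the exponent in Theorem~\ref{th.genus}, and we neither compute the limit of $\sys(0,n)$ nor prove that it exists. The number $10^{-7}$ has not been optimized.

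\subsection{Tools and further results}
As in~\cite{Adams}, the systole determines a family of disjoint cusp neighborhoods of equal area. We take the Delaunay triangulation of this family, in the sense of Epstein and Penner~\cite{EP}, and compare the surface with the modular curve having the same triangulation. Inequality~\eqref{eq.Schmutz} then becomes a statement about the mean degree $\bar d$ of the vertices. Our main observation, Proposition~\ref{prop.weights}, is that this statement survives when the vertices are given slowly varying weights. (Exponential weights are used here in the spirit of Agmon's decay estimates.)

Even constant weights improve~\eqref{eq.Schmutz} whenever $\bar d$ is not an integer; see~\ref{s.fraction} for the proof.

\begin{theorem}\label{th.fraction}
Let $\tau$ be the fractional part of $\bar d$. Then
\[
\sys(g,n)\le4\arccosh\Bigl(\frac{\bar d}2-\frac{\tau(1-\tau)}{102}\Bigr).
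\]
\end{theorem}

The lower bounds are obtained by deforming modular curves in Penner's coordinates. Theorem~\ref{th.arith} is proved by discharging, as in the theorems of Kotzig and Borodin on light edges of planar maps. The relevance of Borodin's theorem was pointed out in~\cite{LY}.

\subsection{Contents of the paper}
Section~\ref{S.decorated} collects the necessary facts on decorated surfaces and triangulations. All upper bounds for $\sys(g,n)$ are established in Section~\ref{S.upper}. In Section~\ref{S.short}, we identify the short geodesics on surfaces close to certain modular curves. This is applied in Section~\ref{S.constructions} to prove the lower bounds. Section~\ref{S.arith} treats arithmetic surfaces.

\section{Decorated surfaces}\label{S.decorated}

Most of this section is standard; we follow~\cite{Penner}, up to normalization.

\subsection{Pairs of cusps}
It is convenient to measure the systole by the number $H=H(S)>2$ given by
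\[
\sys S=4\arccosh(H/2).
\]
Thus, a shortest geodesic has trace $H^2-2$. (The \emph{trace} of a closed geodesic of length $\ell$ is $2\cosh(\ell/2)$.) Note that $d\sys/dH=4/\sqrt{H^2-4}$.

A \emph{decoration} of $S$ is a choice of a closed horocycle, not necessarily embedded, about each cusp $v$. Its length is denoted by $h_v$. A horocycle in the upper half-plane is represented by a vector $\pm(p,q)\in\R^2$: it is centered at $p/q$ and has diameter $1/q^2$ (or height $p^2$, if $q=0$). The \emph{$\lambda$-length} of the geodesic joining the centers of two horocycles $v$, $w$ is $\lambda(v,w)=|\det(v,w)|$. For two distinct lifts $v$, $w$ of cusps of $S$, put
\[
P(v,w)=h_vh_w\,\lambda(v,w)^2.
\]
This number does not depend on the decoration. The stabilizer of $v$ is generated by the transvection $A_v\colon x\mapsto x+h_v\det(v,x)v$, and
\begin{equation}\label{eq.trace}
\tr(A_v^kA_w^l)=2-kl\,P(v,w).
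\end{equation}
In particular, the loop surrounding a simple arc between two distinct cusps has trace $P-2$.

\begin{lemma}[cf.~\cite{Adams,FP}]\label{lem.P}
One always has $P(v,w)\ge H^2$. Each shortest closed geodesic of $S$ is simple.
\end{lemma}

\begin{proof}
Since $A_vA_w$ is not elliptic, $P\ge4$. If $P=4$, then $A_v$, $A_w$ generate the group of the thrice punctured sphere. Its area $2\pi$ is the least possible, so $S$ would have signature $(0,3)$. Hence $P>4$, the element $A_vA_w$ is hyperbolic, and $P-2\ge H^2-2$.

A self-intersection point would split a shortest geodesic into two shorter geodesic loops $a$, $b$. Both are parabolic, and their fixed points differ, as $ab$ is hyperbolic. By~\eqref{eq.trace}, $ab^{-1}$ is hyperbolic too. It is represented by a curve of length $\sys S$ with corners, which is a contradiction.
\end{proof}

\subsection{Triangulations}
An ideal triangulation $T$ of $S$ is regarded as a triangulation of the closed surface of genus $g$ with $n$ vertices; loops and multiple edges are allowed. Any positive numbers $\lambda_e$ assigned to the edges of $T$ are the $\lambda$-lengths of a unique decorated surface~\cite{Penner}. If all $\lambda_e=1$, this surface is the quotient of the half-plane by a subgroup of $\mathrm{PSL}_2(\Z)$, and $T$ is the quotient of the Farey tessellation.

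The \emph{angles} of a triangle are the lengths of the three horocyclic arcs at its corners. If the sides have $\lambda$-lengths $a$, $b$, $c$, the angle opposite to $a$ equals $a/bc$. Hence the product of the two angles adjacent to a side $e$ is $\lambda_e^{-2}$. The sum of the angles at a vertex $v$ is $h_v$.

According to~\cite{EP,Penner}, each decorated surface has a \emph{Delaunay triangulation}, obtained by subdividing the faces of a convex hull in Minkowski space. It has the following properties.
\begin{enumerate}
\item[(D1)] The $\lambda$-lengths of the sides of each triangle satisfy the triangle inequalities. (The faces of the hull are Euclidean.)
\item[(D2)] If two triangles adjacent along an edge have angles $\alpha,\beta,\gamma$ and $\alpha',\beta',\gamma'$, with $\alpha$, $\alpha'$ opposite to this edge, then $\alpha+\alpha'\le\beta+\gamma+\beta'+\gamma'$.
\end{enumerate}

\subsection{Counting the vertices}\label{s.count}
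Let $d_v$ be the degree of a vertex $v$ of $T$. Call $v$ \emph{regular} if $d_v=6$, and let $Y$ be the set of the other vertices. Writing $x^+=\max(x,0)$, put
\[
m_-=\sum_v(6-d_v)^+,\qquad m_+=\sum_v(d_v-6)^+,\qquad M=\sum_{v\in Y}d_v.
\]
By Euler's formula, the mean degree is $\bar d$. We have
\begin{equation}\label{eq.Euler}
m_+-m_-=12(g-1),\qquad |Y|\le M\le5m_-+7m_+.
\end{equation}

The \emph{flat metric} of $T$ is obtained by making each triangle Euclidean and equilateral with unit sides. Its cone points are the points of $Y$. A \emph{saddle connection} is a geodesic segment having cone points at its ends and nowhere else. If $Y\ne\varnothing$, denote by $r(\cdot)$ the flat distance to $Y$. We fix the number
\[
\rho=1.02.
\]

\begin{lemma}\label{lem.growth}
Let $Y\ne\varnothing$. For $R\ge1$, at most $3MR^2$ vertices have $r(v)\le R$. Furthermore, $\sum_v\rho^{-r(v)}\le3402M$.
\end{lemma}

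\begin{proof}
Join a regular vertex $v$ to $Y$ by a shortest path. This is a straight segment starting in one of the $M$ half-open corners at the points of $Y$. It develops to a vector of the triangular lattice lying in a half-open sector of angle $\pi/3$, and $v$ is determined by the corner and the vector. The $k$-th row of the sector consists of $k$ vectors, each of length at least $k\sqrt3/2$.

Thus, the first number is at most $|Y|+\frac43MR^2$. With $s=\frac{\sqrt3}2\log\rho$, the sum is at most $|Y|+M\sum_kke^{-ks}\le M(1+s^{-2})$, and $s^{-2}<3401$.
\end{proof}

\section{The upper bounds}\label{S.upper}

In this section, $S$ is an arbitrary surface, decorated by the horocycles of length $H=H(S)$, and $T$ is a Delaunay triangulation. By Lemma~\ref{lem.P}, all $\lambda_e\ge1$. Hence, \emph{the product of any two angles of a triangle is at most $1$}. In view of (D1), \emph{each angle is at most $2$}, since $a/bc\le1/b+1/c$.

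\subsection{The defect of a triangle}
For a triangle $t$ with angles $\alpha\ge\beta\ge\gamma$, put
\[
D_t=3-\alpha-\beta-\gamma,\qquad u_t=(\alpha-1)^+.
\]
Note that $\beta,\gamma\le1$. Let $t'$ be the neighbor of $t$ across the side opposite to $\alpha$.

\begin{lemma}\label{lem.defect}
One has $D_t\ge0$ and $u_t\le3D_t+6D_{t'}$.
\end{lemma}

\begin{proof}
If $\alpha\le1$, then $D_t\ge0=u_t$. If $\alpha>1$, then $\beta,\gamma\le1/\alpha$ and
\[
D_t\ge3-\alpha-\frac2\alpha=\frac{2-\alpha}\alpha\,u_t\ge0.
\]
This proves the first inequality for all triangles, and the second one for $\alpha\le\sqrt2$.

Let $\alpha>\sqrt2$, and denote the angles of $t'$ as in (D2), with $\beta'\ge\gamma'$. The common side has $\lambda$-length at least $\alpha$, so that $\beta'\gamma'<\frac12$. Besides, $\beta+\gamma<\alpha$, and (D2) yields $\alpha'<\beta'+\gamma'$. We estimate the sum $\Sigma=\alpha'+\beta'+\gamma'$.
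\begin{itemize}
\item[--] If $\beta'>1$, then $\Sigma\le\beta'+3/(2\beta')\le11/4$.
\item[--] If $\alpha',\beta'\le1$, then $\beta'+\gamma'\le1+\beta'\gamma'$ and $\Sigma\le5/2$.
\item[--] If $\alpha'>1$, then $(1/\alpha'-\beta')(1/\alpha'-\gamma')\ge0$, whence $\beta'+\gamma'\le1/\alpha'+\alpha'/2$. It follows that $\alpha'<\sqrt2$ and $\Sigma\le3\alpha'/2+1/\alpha'\le2\sqrt2$.
\end{itemize}
In all cases, $D_{t'}\ge3-2\sqrt2>\frac16$, whereas $u_t\le1$.
\end{proof}

\subsection{The weighted inequality}
A positive function $\varphi$ on the vertices of $T$ is called a \emph{weight} if $\varphi(v)\le\rho\varphi(w)$ whenever $v$ and $w$ are adjacent. For example, $\rho^{r}$ and $\rho^{-r}$ are weights.

\begin{proposition}\label{prop.weights}
For each weight $\varphi$, one has
\[
\sum_v\varphi(v)(d_v-H)\ge\frac1{50}\sum_v\varphi(v)(H-d_v)^+.
\]
\end{proposition}

\begin{proof}
Let $f(x)=\min(x,\rho x)$. We have to show that $\sum_v\varphi(v)f(d_v-H)\ge0$. The function $f$ is superadditive, and $d_v-H$ is the sum of the numbers $1-\alpha$ over the angles $\alpha$ at $v$. Thus, it suffices to show that the sum of the terms $\varphi(v)f(1-\alpha)$ over all corners of $T$ is nonnegative.

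Let $\varphi_t$ be the minimum of $\varphi$ on the vertices of a triangle $t$. The positive numbers $1-\alpha$ in $t$ add up to $D_t+u_t$, and the negative one, if present, is $-u_t$. Hence $t$ contributes at least
\[
\varphi_t(D_t+u_t)-\rho^2\varphi_tu_t=\varphi_t\bigl(D_t-(\rho^2-1)u_t\bigr).
\]
Each triangle serves as $t'$ at most three times, and $\varphi_t\le\rho\varphi_{t'}$. By Lemma~\ref{lem.defect},
\[
\sum_t\varphi_tu_t\le(3+18\rho)\sum_t\varphi_tD_t.
\]
It remains to note that $(\rho^2-1)(3+18\rho)<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.fraction}}\label{s.fraction}
Apply Proposition~\ref{prop.weights} to $\varphi=1$. First, it gives $H\le\bar d$, which is~\eqref{eq.Schmutz}. Put $k=\bar d-\tau$ and $\eta=\bar d-H$; we need $\eta\ge\tau(1-\tau)/51$. This is clear if $H\le k$. Otherwise $k<H<k+1$, and $(H-j)^+\ge(H-k)(k+1-j)$ for each integer $j$. Averaging over the vertices, we obtain $50\eta\ge(\tau-\eta)(1-\tau)$, and the statement follows. \qed

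\subsection{The upper bound in Theorem~\ref{th.genus}}\label{s.upper.genus}
We can assume that $H=6+\epsilon$ with $\epsilon>0$. Proposition~\ref{prop.weights} with $\varphi=1$ gives $m_-\le600(g-1)$. By~\eqref{eq.Euler}, $Y\ne\varnothing$ and $M<10^4g$.

Let $n\ge6\cdot10^4g$ and $R=\sqrt{n/(6\cdot10^4g)}$. By Lemma~\ref{lem.growth}, at least $n/2$ vertices have $r(v)>R$. Now, use the weight $\varphi=\rho^r$. As it equals $1$ on $Y$, we get
\[
0\le\sum_v\varphi(v)(d_v-H)=12(g-1)-\epsilon\sum_v\varphi(v)\le12(g-1)-\frac{\epsilon n}2\rho^R.
\]
Hence $\sys S-\sigma\le\epsilon\le\rho^{-R}$. \qed

\subsection{The upper bound in Theorem~\ref{th.sphere}}\label{s.upper.sphere}
Here $H=6-\epsilon$ with $\epsilon>0$, and $\sys S\le\sigma-\epsilon/\sqrt2$. We can assume that $\epsilon\le\frac12$. Then $(H-d_v)^+\ge\frac12(6-d_v)^+$, and the weight $\varphi=\rho^{-r}$ gives
\[
-12+\epsilon\sum_v\rho^{-r(v)}\ge\frac{m_-}{100}.
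\]
By~\eqref{eq.Euler}, $M\le12m_-$. By Lemma~\ref{lem.growth}, the sum on the left is less than $5\cdot10^4m_-$. Thus, $\epsilon>2\cdot10^{-7}$. \qed

\section{Short geodesics}\label{S.short}

To bound a systole from below, one has to control all closed geodesics. We show that, for the surfaces used in the next section, only the loops surrounding the edges matter.

\subsection{Admissible triangulations}

\begin{definition}
A triangulation $T$ is \emph{admissible} if
\begin{enumerate}
\item its degrees either all belong to $\{5,6\}$ or all belong to $\{6,12\}$, and
\item each simple closed curve of flat length at most $100$ bounds a disk whose interior contains at most one vertex of degree $5$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem.cycles}
An admissible triangulation has no loops or multiple edges, and each of its $4$-cycles bounds the union of two adjacent triangles.
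\end{lemma}

\begin{proof}
Consider a cycle of length $l\le4$ and a disk as in the definition. Let $t_v\ge1$ be the number of corners of the disk at a boundary vertex $v$. The Gauss--Bonnet formula gives $\sum(3-t_v)\ge5$. Hence $l\ge3$, and $t_v=1$ for some $v$. If $l=3$, the triangle at $v$ is the whole disk, as there are no multiple edges. If $l=4$, remove this triangle and apply the case $l=3$ to the rest of the disk.
\end{proof}

\subsection{The trace estimate}
Put $\kappa=2/\sqrt3$. For an edge $e$ with ends $v$, $w$, write $P_e=h_vh_w\lambda_e^2$.

\begin{proposition}\label{prop.short}
Let $S$ be a decorated surface with an admissible triangulation. Assume that $1\le\lambda_e\le\kappa$ for all edges and that all angles are at least $1/\kappa$. Then
\[
H(S)^2\ge\min\bigl\{36.05,\ \min\nolimits_eP_e\bigr\}.
\]
\end{proposition}

\begin{proof}
Let $\gamma$ be a shortest geodesic; it is simple by Lemma~\ref{lem.P}. In each triangle that it crosses, $\gamma$ cuts off a corner, either on its left or on its right. Both types occur, since $\gamma$ is not peripheral. Split $\gamma$ into $2k$ maximal runs of corners of the same type. The $i$-th run consists of $l_i$ consecutive corners at a vertex $v_i$, and $\gamma$ passes to the next run by crossing an edge $v_iv_{i+1}$.

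The curve $\gamma$ cannot cut off all corners at a vertex, for the innermost arcs would close up to a peripheral loop. Hence $0<l_i<d_{v_i}$, and $v_1,\ldots,v_{2k}$ is a closed walk without backtracking. By Lemma~\ref{lem.cycles}, $k\ge2$.

If $k=2$, the walk bounds a quadrilateral made of two triangles, and the runs lie alternately inside and outside it. Therefore, $\gamma$ surrounds one of the two diagonals and has trace $P-2$. One diagonal is an edge of $T$. By the Ptolemy relation, the other one has $\lambda\ge2/\kappa=\sqrt3$, so that $P\ge3(5/\kappa)^2>56$. It remains to show that $\gamma$ has trace greater than $34.05$ if $k\ge3$.

Lift the walk to the half-plane and regard the $v_i$ as vectors. Let $\lambda_i=\lambda(v_i,v_{i+1})$, and let $B_i\ge l_i/\kappa$ be the sum of the angles in the $i$-th run. Then $\lambda(v_{i-1},v_{i+1})=B_i\lambda_{i-1}\lambda_i$. The half-planes ahead of the edges $v_iv_{i+1}$ are nested, so the signs can be chosen to make each $v_{i+1}$ a positive combination of $v_i$ and $v_{i-1}$. Taking determinants, we find that
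\[
\begin{pmatrix}v_{i+1}\\v_i/\lambda_i\end{pmatrix}=
\begin{pmatrix}B_i\lambda_i&\lambda_i\\1/\lambda_i&0\end{pmatrix}
\begin{pmatrix}v_i\\v_{i-1}/\lambda_{i-1}\end{pmatrix}.
\]
The trace of $\gamma$ is that of the product of these $2k$ matrices. The $i$-th of them is entrywise at least $\left(\begin{smallmatrix}l_i/\kappa&1\\1/\kappa&0\end{smallmatrix}\right)$. Let $a_1,\ldots,a_k$ be the lengths of the left runs, and decrease the lengths of the right runs to $1$. Multiplying the matrices in pairs and conjugating by a diagonal matrix, we see that the trace of $\gamma$ is at least $\kappa^{-k}F$, where
\[
F=\tr\prod_{j=1}^k\begin{pmatrix}1+a_j/\kappa&a_j/\kappa\\1&1\end{pmatrix}.
\]
This is a polynomial with nonnegative coefficients in the numbers $s_j=(a_j-1)/\kappa\ge0$. For $s_j=0$, each factor has determinant $1$, trace $x=2+1/\kappa$, and an eigenvalue greater than $2.459$. Hence, for $k\ge5$, one has $\kappa^{-k}F>2.12^5>42$.

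Let $k=3$ or $4$. Then $\gamma$ crosses at most $88$ triangles, and it is isotopic to a simple curve of flat length at most $88$ cutting off the same corners. Orient $\gamma$ so that a disk given by the admissibility is on its left. The direction of the edge crossed turns by $\pm\pi/3$ in each triangle, so the Gauss--Bonnet formula reads
\[
\#\{\text{left corners}\}-\#\{\text{right corners}\}=6+\sum_{v\text{ in the disk}}(d_v-6).
\]
Thus, $\sum(a_j-1)\ge5$. If equality holds, then $T$ has a vertex of degree $5$, and hence all $a_j\le5$.

For $k=4$, we get
\[
F\ge x^4-4x^2+2+(x^3-2x)\sum s_j>113,\qquad\kappa^{-4}F>63.
\]
For $k=3$, we have
\[
F\ge x^3-3x+(x^2-1)\sum s_j+x\sum_{i<j}s_is_j.
\]
If $\sum s_j\ge6/\kappa$, then $F>52.428$. Otherwise $\sum s_j=5/\kappa$ and $\sum_{i<j}s_is_j\ge4/\kappa^2$, so that $F>54$. In both cases, $\kappa^{-3}F>34.05$.
\end{proof}

\section{The constructions}\label{S.constructions}

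We construct admissible triangulations with a prescribed number of vertices and then choose their $\lambda$-lengths.

\subsection{Triangulations of the sphere}
We use the following theorem of J.~Goedgebeur and B.~D.~McKay~\cite{GM}, stated there for the dual maps. \emph{For each $D$ and all sufficiently large $n$, the sphere has a triangulation with $n$ vertices, all of degree $5$ or $6$, in which the vertices of degree $5$ are at distance at least $D$ from one another.} The graph distance and the flat distance are comparable, so we can use the latter.

\begin{lemma}\label{lem.fullerene}
Such a triangulation has no saddle connections of length at most $D/2$. Hence, the open ball of radius $D/4$ about each cone point is an embedded flat cone. For $D$ large, the triangulation is admissible.
\end{lemma}

\begin{proof}
A saddle connection of length $L\le D/2$ is a loop $\xi$ at a cone point $o$. Take a shortest one; it is simple and both of its halves are minimizing. One of the two disks bounded by $\xi$ has angle at most $5\pi/6$ at $o$. By the Gauss--Bonnet formula, this disk contains another cone point $z$.

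A minimizing geodesic from $o$ to $z$, of length $b\ge D$, cannot cross $\xi$. Hence it makes an angle at most $5\pi/12$ with one of the ends of $\xi$, say, the initial one. The curvature being nonnegative, the function $\operatorname{dist}(z,\xi(s))^2-s^2$ is concave. Comparing its values at $s=0$ and $s=L$, we obtain $2bL\cos(5\pi/12)\le L^2$. Thus $b<2L\le D$, which is a contradiction.

Now, consider a simple closed curve of length at most $100$ through a point $p$. If $r(p)\le200$, the curve lies in an embedded cone and bounds a disk there. Otherwise, $\exp_p$ is a local isometry on the disk of radius $200$, and it suffices to show that it is injective on the disk of radius $51$.

If two points $x\ne y$ of the latter have the same image, there is an orientation preserving isometry $A$ of the plane with $Ax=y$ and $\exp_p\circ A=\exp_p$ on the convex set $\{w:|w|,|Aw|<200\}$. The angle of $A$ is a multiple of $\pi/3$. If $A$ is a rotation, its center has norm at most $153$, and $\exp_p$ is not locally injective there. If $A$ is a translation, we obtain a flat cylinder of circumference at most $102$. The boundary of the maximal such cylinder contains a saddle connection which is too short.
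\end{proof}

\subsection{The lower bound in Theorem~\ref{th.sphere}}\label{s.lower.sphere}
Fix a number $h$ with $5<h<10/\sqrt3$, and define
\[
b_1=\frac h5\in(1,\kappa),\qquad b_{k+1}=\max\Bigl\{1,\ \frac h2-\frac2{b_k}\Bigr\}.
\]
For $1\le b\le b_1$, one has $b+2/b\ge b_1+2/b_1>h/2$; the last inequality is equivalent to $b_1<\kappa$. Hence the sequence drops by at least a fixed amount at each step until it reaches $1$, and then it is constant.

Take a triangulation as in Lemma~\ref{lem.fullerene}, with $D$ large compared to the number of terms $b_k>1$. Near each vertex $o$ of degree $5$, the vertices at graph distance $k$ from $o$ form a cycle of length $5k$, the \emph{$k$-th ring}. Assign the $\lambda$-length $b_k$ to the edges of the $k$-th ring, and $1$ to all other edges. Each triangle has sides $1,1,b$ with $1\le b<\kappa$, and its angles are $b$, $1/b$, $1/b$. Thus, Proposition~\ref{prop.short} applies.

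We have $h_o=5b_1=h$. At a vertex $v$ of the $k$-th ring, four angles are adjacent to the edges of this ring, and the other two are opposite to edges of the rings $k\pm1$. Hence
\[
h_v\ge\frac4{b_k}+2b_{k+1}\ge h.
\]
Away from the modified rings, $h_v=6$. Therefore $P_e\ge h^2$ for all edges, and $H(S)\ge h$. Such a surface exists for each large $n$, and $h$ can be taken arbitrarily close to $10/\sqrt3$. \qed

\subsection{Triangulations of higher genus}

\begin{lemma}\label{lem.handles}
There is a constant $C_1$ with the following property. For $g\ge2$ and $n\ge C_1g$, there is an admissible triangulation of genus $g$ with $n$ vertices, all of degree $6$ or $12$, such that
\begin{enumerate}
\item each vertex of degree $12$ is adjacent to another one, and
\item $r\le C_1\sqrt{n/g}$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=n+2g-2$, $m=\lfloor\sqrt N\rfloor$, and $\omega=e^{i\pi/3}$. The quotient of the plane by the lattice
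\[
\{x+y\omega:\ x,y\in\Z,\ x+my\equiv0\bmod N\}
\]
is a triangulated torus with $N$ regular vertices. This lattice has no nonzero vectors with $|x|,|y|\le m-1$. Hence the rhombus $0\le x,y\le m-1$ embeds in the torus. Each vertex is within distance $2$ from this rhombus.

We attach handles as follows. Take a horizontal path of $401$ edges, slit the torus along the first $200$ and the last $200$ of them, and glue the upper side of each slit to the lower side of the other by translation. The genus grows by one. The four ends of the slits merge into two vertices of degree $12$, joined by the middle edge of the path, and the total number of vertices drops by two.

Let $k=\lfloor\sqrt{g-1}\rfloor$, and divide the rhombus into $k^2$ equal rhombi. Their side is comparable to $\sqrt{n/g}$. Since $k^2\le g-1\le3k^2$, we can attach $g-1$ handles, one to three in each small rhombus. If $n/g$ is large, the paths can be kept at distance more than $200$ from one another and from the boundaries of the rhombi. The result has genus $g$ and $n$ vertices and satisfies (1). To check (2), move straight towards a nearby path until a slit is met, and then follow the slit to its end.

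By construction, the only saddle connections of length at most $100$ are the $g-1$ middle edges, which are disjoint embedded segments. Each noncontractible closed curve is homotopic to a shortest geodesic, and the latter can be chosen to be a chain of saddle connections without backtracking. Hence its length exceeds $100$, and the triangulation is admissible.
\end{proof}

\begin{remark}\label{rem.torus}
For $g=1$ and $n$ large, the torus above is admissible itself. Taking all $\lambda_e=1$, we obtain an arithmetic surface with $H\ge6$. In view of~\eqref{eq.Schmutz}, $\sys(1,n)=\sigma$.
\end{remark}

\subsection{The lower bound in Theorem~\ref{th.genus}}\label{s.lower.genus}
Take a triangulation given by Lemma~\ref{lem.handles}, and let $R=C_1\sqrt{n/g}$. We look for $\lambda$-lengths of the form $\lambda_e=\exp(tz_e)$. The derivative of $h_v$ at $t=0$ equals
\[
\Delta z(v)=\sum_{e\text{ opposite to }v}z_e-2\sum_{e\text{ incident to }v}z_e,
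\]
where the first sum is over the sides opposite to $v$ in the triangles at $v$. Our goal is a positive bounded function $z$ with $\Delta z\ge0$ at all regular vertices.

For an edge $e$ with midpoint $p_e$, put $x_e=\exp(-20\,r(p_e))$. Let $v$ be a regular vertex not adjacent to $Y$, and let $r=r(v)$. Since $r$ is the length of a lattice vector, $r\ge\sqrt3$. The midpoints of the six edges opposite to $v$ lie at distance $\sqrt3/2$ from $v$, in equally spaced directions. One of these directions is within $\pi/6$ from that of a shortest segment joining $v$ to $Y$. Developing the disk of radius $r$ about $v$, we see that the corresponding edge $e$ has
\[
r(p_e)\le\sqrt{r^2-\tfrac32r+\tfrac34}\le r-0.65.
\]
The six edges incident to $v$ have $r(p_e)\ge r-0.5$. As $\exp(20\cdot0.15)>12$, we conclude that $\Delta x(v)>0$. At the regular vertices adjacent to $Y$, we only have the trivial bound $\Delta x\ge-12$.

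This is corrected with the help of Lemma~\ref{lem.handles}(1). Given $o\in Y$, number the edges at $o$ cyclically as $e_0,\ldots,e_{12}=e_0$, so that $e_0$ leads to another point of $Y$. Let $y^o$ take the value $(j-6)^2$ on $e_j$ and vanish on the other edges. Then $\Delta y^o=2$ at each regular neighbor of $o$, being a second difference of $(j-6)^2$, and $\Delta y^o=0$ at the other regular vertices. Hence the function
\[
z=x+6\sum_{o\in Y}y^o
\]
has $\Delta z\ge0$ at all regular vertices. Besides, $e^{-20R}\le z_e\le433$.

For small $t\ge0$, bounded by an absolute constant, the hypotheses of Proposition~\ref{prop.short} hold, and the first two derivatives of all functions $P_e(t)$ are bounded by an absolute constant. If $e$ has an end in $Y$, then $P_e(0)\ge72$. If both ends $v$, $w$ of $e$ are regular, then $P_e(0)=36$ and
\[
P_e'(0)=6\Delta z(v)+6\Delta z(w)+72z_e\ge72e^{-20R}.
\]
Taking $t=c_1e^{-20R}$ with $c_1$ sufficiently small, we obtain a surface with
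\[
H^2\ge36+c_1e^{-40R}.
\]
This implies the lower bound stated. \qed

\section{Arithmetic surfaces}\label{S.arith}

By~\cite[Lemma 2.1]{LY}, an arithmetic surface of genus zero is the quotient of the half-plane by a torsion free subgroup of $\mathrm{PSL}_2(\Z)$. Its Farey triangulation may have vertices of degree $1$ or $2$. For this reason, we have to use some pairs of non-adjacent cusps in addition to the edges.

\subsection{Proof of Theorem~\ref{th.arith}}\label{s.arith}
All traces are integers, and we have to show that one of the closed geodesics has trace at most $30$. Assume the contrary. By Lemma~\ref{lem.P}, $P(v,w)\ge33$ for all pairs of distinct lifts of cusps. We use the Farey triangulation and the decoration with all $\lambda_e=1$, so that $h_v=d_v$.

Give each vertex the charge $d_v-6$. The total charge is $-12$. Put
\[
q_1=\tfrac92,\qquad q_2=2,\qquad q_3=1,\qquad q_4=\tfrac12,\qquad q_5=\tfrac15,
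\]
and move the charges as follows. A vertex of degree $a\le5$ receives $q_a$ along each of its edges. In addition, a vertex of degree $1$ receives $\frac12$ from the vertex facing it across the side opposite to its only corner. Thus, each vertex of degree $a\le5$ receives exactly $6-a$. We will show that \emph{a vertex of degree $d$ gives away at most $(d-6)^+$}. Then all final charges are nonnegative, which is a contradiction.

Place the vertex at $\infty$. Its recipients are represented by the following points of the circle $\R/d\Z$:
\begin{itemize}
\item[--] integers of degree $a\le5$, to which we assign the \emph{type} $a$;
\item[--] points of $\Z+\frac12$ of degree $1$, to which we assign the type $4$.
\end{itemize}
A point of type $a$ receives $q_a$. In both cases, the type is the degree multiplied by the square of the denominator. Hence the inequality $P\ge33$ gives
\[
ad\ge33,\qquad aa'\delta^2\ge33
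\]
for a point of type $a$ and for two points of types $a$, $a'$ at distance $\delta$, respectively. The resulting lower bounds for $\delta$ are listed in Table~\ref{tab.gaps}; recall that only the points of type $4$ can be non-integral.

\begin{table}[ht]
\caption{The least distance between points of types $a$ and $a'$}\label{tab.gaps}
\begin{tabular}{|c|ccccc|}
\hline
$a\backslash a'$&1&2&3&4&5\\
\hline
1&6&5&4&3&3\\
2& &3&3&2.5&2\\
3& & &2&2&2\\
4& & & &1.5&1.5\\
5& & & & &2\\
\hline
\end{tabular}
\end{table}

If there are no recipients, there is nothing to prove. Otherwise, they divide the circle into \emph{gaps}. Given a number $\theta$, define the \emph{reserve} of a gap of length $\delta$ with ends of types $a$, $a'$ as $\theta\delta-\frac12(q_a+q_{a'})$. The amount given away is $\theta d-W$, where $W$ is the sum of the reserves. We need
\begin{equation}\label{eq.reserve}
W\ge6-(1-\theta)d.
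\end{equation}
Let $a_0$ be the smallest type present. We take $\theta=\frac1{10}$ for $a_0=5$ and $\theta=1-a_0/6$ otherwise. Table~\ref{tab.gaps} shows that then all reserves are nonnegative. Since $a_0d\ge33$, the right hand side of~\eqref{eq.reserve} is positive only in the following three cases.

\emph{The case $a_0=3$, $d=11$.} We need $W\ge\frac12$. If there is a point of type $4$ or $5$, each of the two gaps adjacent to it has reserve at least $\frac14$. Otherwise, $d$ being odd, some gap has length at least $3$ and reserve at least $\frac12$.

\emph{The case $a_0=2$, $d=17$.} We need $W\ge\frac13$. If there is a point of type other than $2$, each of the two gaps adjacent to it has reserve more than $\frac15$. Otherwise, $d$ not being divisible by $3$, some gap has length at least $4$ and reserve at least $\frac23$.

\emph{The case $a_0=1$, $33\le d\le35$.} It suffices to show that $W\ge\frac12$. The only gaps with reserve less than $\frac12$ are those of length $3$ with ends of types $(1,4)$ or $(1,5)$, and those of length $3.5$ with ends of types $(1,4)$. The latter have reserve $\frac5{12}$. Assume that $W<\frac12$. Then there is at most one gap of length $3.5$, and hence none, as $d$ is an integer. The points of type $1$ alternate with the others, so the number of gaps is even. It follows that $d$ is divisible by $6$, which is not the case.

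This proves~\eqref{eq.reserve} and the theorem. \qed

\begin{remark}
The approach proposed in~\cite{LY} would require each triangulation of the sphere to have an edge with $d_vd_w\le30$. This fails in the presence of multiple edges. Start with the snub cube, divide each square into four triangles, and replace each original edge with a bigon containing a vertex of degree $2$. The products $d_vd_w$ are $32$, $64$, and $256$.
\end{remark}

\subsection{Proof of Corollary~\ref{cor.arith}}\label{s.cor}
For $g=0$, compare Theorem~\ref{th.arith} with the lower bound in Theorem~\ref{th.sphere}. For $g\ge2$ and $n/g$ large, Theorem~\ref{th.genus} shows that the trace of a shortest geodesic of a maximizer lies strictly between $34$ and $\sqrt{34^2+1}$. On an arithmetic surface with cusps, the squares of all traces are integers, see~\cite{Takeuchi}. Hence the maximizer is not arithmetic. \qed

\end{document}
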